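\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{A square-root bound for the Fourier transform\\ on the Johnson graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier transform on the Johnson graph $J(n,k)$ takes a function on the $k$-subsets of an $n$-set to its coordinates in the Gelfand-Tsetlin basis. Put $N=\binom nk$ and $s=\min(k,n-k)$. Iglesias and Natale computed this transform with $O(nN)$ arithmetic operations. We show that $O(s^{1/2+\varepsilon}N)$ operations suffice, for every $\varepsilon>0$ and uniformly in $n$ and $k$.

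The proof factors the transform into $O(\log n)$ direct sums of Kronecker products, to which the recent circuits for the Walsh-Hadamard transform can be applied. We also give a reduction in the opposite direction. For every $0<\alpha\le1$, the bound $O(s^\alpha N)$ holds for the Johnson graph if and only if the Walsh-Hadamard transform of order $2^m$ can be computed with $O(m^\alpha2^m)$ operations. A recent conditional lower bound for the latter then shows that the complexity is $s^{1/2+o(1)}N$ whenever $\log(en/s)=s^{o(1)}$.

As a consequence, an isotypic projection of a function, or the list of all its isotypic weights, can be computed with $O(s^{1/2+\varepsilon}N)$ operations.
\end{abstract}

\noindent\textbf{AMS-classification numbers:}\quad 65T50, 43A30, 20C30, 68Q17

\section{Introduction}

The vertices of the Johnson graph $J(n,k)$ are the $k$-subsets of $[n]=\{1,\dots,n\}$, and two of them are adjacent when they share $k-1$ elements. Throughout, $1\le k\le n-1$ and
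$$
N=\binom nk,\qquad s=\min(k,n-k).
$$
The space $\F$ of complex functions on the vertices is the sum of $s+1$ inequivalent irreducible representations of $S_n$. The chain $S_1\subset\dots\subset S_n$ therefore singles out an orthonormal basis of $\F$, the Gelfand-Tsetlin basis. The Fourier transform on $J(n,k)$ is the matrix $\Phi_{n,k}$ that converts the values of a function into its coordinates in this basis.

Such functions occur as data whenever each member of a population selects $k$ items out of $n$, and Diaconis \cite{Diaconis} proposed to analyze them through their isotypic components. Algorithms for these components were given by Diaconis and Rockmore \cite{DR} and by Maslen, Orrison and Rockmore \cite{MOR}, the latter with cost $O(k^2N)$. Iglesias and Natale \cite{IN17,IN} factored $\Phi_{n,k}$ into $n-1$ orthogonal matrices with diagonal blocks of order at most two. Their main theorem states that these matrices can be constructed and applied with $O(nN)$ operations. Bounds for general permutation modules, also based on a chain of subgroups, are given in \cite{Hansen}. We know of no earlier bound for $\Phi_{n,k}$ below $O(nN)$.

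For $k$ near $n/2$ this bound has the order $N\log N$ of the classical Fast Fourier Transform, and that order is now known not to be optimal. Let
$$
H=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad H_m=H^{\otimes m}.
$$
A preprint of OpenAI \cite{OpenAI} computes the Walsh-Hadamard transform $H_m$ with $O(m^\theta2^m)$ operations for some $\theta<1$. The exponent has since been lowered to $1/2+\varepsilon$, and there is a conditional lower bound with exponent $1/2$. We quote both results from Tomar \cite{Tomar} in Theorem \ref{quoted}. They concern Kronecker products and do not apply directly to the factorization of \cite{IN}, where the coefficients of each step depend on the Young diagram produced by the preceding steps.

In this paper we prove that the Fourier transform on $J(n,k)$ and its inverse can be computed with
$$
O_\varepsilon\big(s^{1/2+\varepsilon}N\big)
$$
operations (Theorem \ref{main}). More generally, any exponent $0<\alpha\le1$ that is valid for the Walsh-Hadamard transform is valid for the Johnson graph, and conversely (Theorem \ref{equivalence}). Thus the exponent $1/2$ cannot be lowered for one problem without lowering it for the other. Under the hypothesis used in \cite{Tomar}, we obtain the lower bound
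$$
\Omega\Big(N\sqrt{s/\log(en/s)}\Big)
$$
(Theorem \ref{lower}). This lower bound is conditional, and it matches the upper bound, up to a factor $s^{o(1)}$, only when $\log(en/s)=s^{o(1)}$. That range contains $s\ge n^{\delta}$ for every fixed $\delta>0$, but not the case where $s$ grows like a power of $\log n$ or more slowly.

Our model is that of linear circuits over $\C$. A gate forms $au+bv$ from two earlier values $u,v$, where $a,b$ are arbitrary constants, and $L(M)$ is the least number of gates needed to apply the matrix $M$. Up to a factor of two, this is the operation count of \cite{IN}. As in that paper, addressing and reordering entries is free. When we count the construction of coefficients, we count the field operations, square roots and zero tests that produce them. The implied constants are very large, and we make no claim of numerical stability for the main algorithm.

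The factorization of \cite{IN} is the restriction to $\F$ of the cascade of Clebsch-Gordan transforms that defines the Schur transform \cite{BCH}. We replace the cascade by a passage up and down a balanced binary tree, following the pattern of the parallel prefix circuit of Brent and Kung \cite{BK}. Bases attached to binary trees, and the recoupling matrices between them, are classical \cite{BL}; see also \cite{WS}. The method of applying a Kronecker product through synchronized factorizations of its factors, with no extra coordinates, comes from \cite{OpenAI}. What we add is the Kronecker structure of the transform on the Johnson graph, an estimate that makes the costs of the steps decrease geometrically, a way of handling factors of unbounded order, and the converse reduction.

In Section \ref{GT} we recall the Gelfand-Tsetlin basis and observe that the algorithm of \cite{IN} needs only $sN$ plane rotations. In Section \ref{Intermediate} we define our intermediate bases and describe the matrices between them. Section \ref{Kronecker} deals with Kronecker products, and Section \ref{Efficient} proves the upper bound. Section \ref{Converse} contains the converse reduction and the lower bound. In Section \ref{Applications} we apply the upper bound to isotypic components.

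\section{Gelfand-Tsetlin bases and forests}
\label{GT}

Taking complements commutes with the action of $S_n$, so we assume from now on that $k=s\le n/2$. The facts recalled here can be found in \cite{BL,FH,VO}.

Let $V=\C^2$ have orthonormal basis $e_1,e_2$. We identify a subset of $[n]$ with the word that has the letter $1$ in the places of the subset and the letter $2$ elsewhere, and we identify this word with the corresponding basis tensor of $V^{\otimes n}$. Then $\F$ is spanned by the words with $k$ letters $1$.

For $I\subseteq[n]$, let $R_I$ be the diagonal operator that counts the letters $1$ in $I$. Let $E_I$ send a word to the sum of the words obtained by changing one letter $2$ in $I$ to $1$. The operators $E_I$, $E_I^T$ and $2R_I-|I|$ define an action of $\mathfrak{sl}_2$. By Schur-Weyl duality,
$$
V^{\otimes I}=\bigoplus_{0\le a\le|I|/2}W_{|I|-2a}\otimes S^{(|I|-a,a)},
$$
where $W_\ell$ is the irreducible $\mathfrak{sl}_2$-module of dimension $\ell+1$ and $S^\lambda$ is the irreducible representation of the symmetric group of $I$ with diagram $\lambda$. Let $A_I$ be the operator that multiplies the summand of index $a$ by $a$. On $W_{|I|-2a}$ the operator $R_I$ has the simple eigenvalues $r=a,\dots,|I|-a$. On the joint eigenspace $A_I=a$, $R_I=r$ we have
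\begin{equation}\label{casimir}
E_IE_I^T=(r-a)(|I|-r-a+1).
\end{equation}

The Gelfand-Tsetlin basis of $\F$ is the joint eigenbasis of $A_{[1]},\dots,A_{[n]}$. Its vector with eigenvalues $a_{[1]},\dots,a_{[n]}$ corresponds to the standard tableau in which $1,\dots,i$ fill the diagram $(i-a_{[i]},a_{[i]})$. Every standard tableau of shape $(n-a,a)$ with $a\le k$ occurs once. We take the basis real and orthonormal, so that $\Phi_{n,k}^{-1}=\Phi_{n,k}^T$.

\subsection{The basis of a forest}

The Clebsch-Gordan rule says that $W_{\ell'}\otimes W_{\ell''}$ is the sum of one copy of each $W_\ell$ with $\ell=|\ell'-\ell''|,\,|\ell'-\ell''|+2,\dots,\ell'+\ell''$. We fix the standard orthonormal weight bases of the modules $W_\ell$, and the standard real isometric intertwiners $W_\ell\to W_{\ell'}\otimes W_{\ell''}$.

\begin{definition}
A \emph{forest} is a sequence of rooted binary trees whose leaves, from left to right, are $1,\dots,n$. Each node is identified with the interval formed by its leaves. A \emph{labelling} assigns an integer $a_I$ to each node $I$, and a further integer $r_I$ to each root $I$. With $\ell_I=|I|-2a_I$, we require the following:
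\begin{itemize}
\item $a_I=0$ if $I$ is a leaf;
\item $W_{\ell_I}$ occurs in $W_{\ell_{I'}}\otimes W_{\ell_{I''}}$ if $I$ has children $I',I''$;
\item $a_I\le r_I\le|I|-a_I$ if $I$ is a root, and the numbers $r_I$ add up to $k$.
\end{itemize}
\end{definition}

The second condition implies
\begin{equation}\label{superadditive}
a_I\ge a_{I'}+a_{I''}.
\end{equation}
Given a labelling, composing the intertwiners along the tree with root $I$ embeds $W_{\ell_I}$ in $V^{\otimes I}$. Take the image of the weight vector with $R_I=r_I$, and form the tensor product over all roots. By the Clebsch-Gordan rule, the vectors obtained from all labellings are an orthonormal basis of $\F$, which we call the \emph{basis of the forest}. Each of them satisfies $A_I=a_I$ for every node $I$.

The forest of $n$ isolated leaves gives the delta function basis. The tree $(\cdots((1\,2)\,3)\cdots n)$ gives the Gelfand-Tsetlin basis.

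\subsection{Counting rotations in the sequential algorithm}

The basis $B_i$ of \cite{IN} belongs to the forest formed by $(\cdots((1\,2)\,3)\cdots i)$ and the isolated leaves $i+1,\dots,n$. We shall use that algorithm when $s$ is bounded, with the following sharper count.

\begin{prop}\label{rotations}
Up to reordering, $\Phi_{n,k}$ is a product of at most $sN$ plane rotations. These can be constructed and applied with $O(sN)$ operations.
\end{prop}

\begin{proof}
Fix the labels $a_{[1]},\dots,a_{[i-1]}$ and the letters in the places after $i$. These determine the number $r$ of letters $1$ in $[i]$. Put $u=r-a_{[i-1]}$ and $v=i-r-a_{[i-1]}$. The corresponding block of the change of basis from $B_{i-1}$ to $B_i$ is a Clebsch-Gordan matrix for $W_{\ell_{[i-1]}}\otimes W_1$. It equals $(1)$ if $uv=0$, and otherwise it is
$$
\frac1{\sqrt{u+v}}\begin{pmatrix}\sqrt u&\sqrt v\\-\sqrt v&\sqrt u\end{pmatrix}.
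$$
Each block of order two involves exactly one vector of $B_{i-1}$ with the letter $1$ in place $i$, and there are $\binom{n-1}{k-1}$ such vectors. So the $n-1$ steps contain at most $(n-1)\binom{n-1}{k-1}\le kN$ rotations.
\end{proof}

\section{The intermediate bases}
\label{Intermediate}

\subsection{Definition of the bases}

Let $h=\lceil\log_2n\rceil$. For $0\le t\le h$, let $\Pa_t$ be the partition of $[n]$ into consecutive intervals of length $2^t$, the last of which may be shorter. For $t\geq1$, an interval $I\in\Pa_t$ either belongs to $\Pa_{t-1}$ or is the union of two consecutive intervals $I',I''\in\Pa_{t-1}$. In the second case we say that $I$ \emph{splits}. Repeated splitting turns each interval of $\Pa_t$ into a binary tree.

\begin{definition}
Let $\Gamma_t$ be the forest formed by the trees of the intervals $I_1,I_2,\dots$ of $\Pa_t$, listed from left to right. Let $\Gamma'_t$ be the single tree $(\cdots((I_1\,I_2)\,I_3)\cdots)$ obtained by joining them.
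\end{definition}

We pass through the bases of the forests
\begin{equation}\label{route}
\Gamma_0,\ \Gamma_1,\ \dots,\ \Gamma_h=\Gamma'_h,\ \Gamma'_{h-1},\ \dots,\ \Gamma'_0 .
\end{equation}
The first is the delta function basis and the last is the Gelfand-Tsetlin basis. For $1\le t\le h$, the two \emph{steps of level $t$} are the changes of basis from $\Gamma_{t-1}$ to $\Gamma_t$ and from $\Gamma'_t$ to $\Gamma'_{t-1}$. For example, when $n=8$ the forests are
$$
\begin{array}{ll}
\Gamma_0:&1\ \ 2\ \ 3\ \ 4\ \ 5\ \ 6\ \ 7\ \ 8\\
\Gamma_1:&(12)\ \ (34)\ \ (56)\ \ (78)\\
\Gamma_2:&((12)(34))\ \ ((56)(78))\\
\Gamma_3=\Gamma'_3=\Gamma'_2:&(((12)(34))((56)(78)))\\
\Gamma'_1:&((((12)(34))(56))(78))\\
\Gamma'_0:&(((((((12)3)4)5)6)7)8).
\end{array}
$$

\subsection{Kronecker structure of the steps}

\begin{thm}\label{structure}
After reordering the bases, each step of level $t$ is block-diagonal. On each block the labels $a_J$, $J\in\Pa_{t-1}$, are constant, and the block is a Kronecker product of real orthogonal matrices $M_I$, $I\in\Pa_t$. Their orders $d_I$ satisfy
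\begin{equation}\label{orders}
d_I\le2^{t-1}+1,\qquad \sum_{I\in\Pa_t}(d_I-1)\le k-\sum_{J\in\Pa_{t-1}}a_J .
\end{equation}
Only $O(n^4)$ different matrices $M_I$ occur in all the steps, and they can be constructed with $n^{O(1)}$ operations.
\end{thm}

\begin{proof}
Consider first the step from $\Gamma_{t-1}$ to $\Gamma_t$. Fix the labels $a$ on all the nodes of $\Gamma_{t-1}$, and fix the number $r_I$ of letters $1$ in each $I\in\Pa_t$. The vectors of either basis with these data span the same subspace, which is a tensor product over $I\in\Pa_t$. If $I$ does not split, its factor has dimension one. If $I$ splits, its factor is a weight space of $W_{\ell_{I'}}\otimes W_{\ell_{I''}}$. This space has one orthonormal basis indexed by $r_{I'}$ and another indexed by $a_I$, and we let $M_I$ be the Clebsch-Gordan matrix between them. Then $d_I\le\min(\ell_{I'},\ell_{I''})+1\le2^{t-1}+1$. Since $a_{I'}\le r_{I'}\le r_I-a_{I''}$, we have
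$$
d_I-1\le r_I-\sum_{J\in\Pa_{t-1},\,J\subseteq I}a_J .
$$
This also holds when $I$ does not split. Summing over $I$ gives (\ref{orders}).

Now consider the step from $\Gamma'_t$ to $\Gamma'_{t-1}$. Put $P_j=I_1\cup\dots\cup I_j$, with $P_0=\emptyset$ and $a_{P_0}=0$. Both trees contain the intervals $P_j$, $j\geq1$, and the nodes of $\Gamma_{t-1}$. Fix the labels on these common nodes. For each $j\ge2$ such that $I=I_j$ splits, the first tree has one more node, $I$, and the second has one more node, $P_{j-1}\cup I'$. The possible labels on these two nodes index two orthonormal bases of
$$
\operatorname{Hom}_{\mathfrak{sl}_2}\big(W_{\ell_{P_j}},\ W_{\ell_{P_{j-1}}}\otimes W_{\ell_{I'}}\otimes W_{\ell_{I''}}\big).
$$
Let $M_I$ be the recoupling matrix between these bases, and put $M_I=(1)$ for the other intervals. A basis vector of either tree is obtained by composing one element from each of these spaces with intertwiners that depend only on the fixed labels. The result is linear in each element. Hence the block is the Kronecker product of the matrices $M_I$.

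For $I=I_j$ as above, $d_I$ is the number of possible labels $a_I$, so again $d_I\le\min(\ell_{I'},\ell_{I''})+1$. By (\ref{superadditive}), these labels satisfy $a_{I'}+a_{I''}\le a_I\le a_{P_j}-a_{P_{j-1}}$. Therefore
$$
d_{I_j}-1\le a_{P_j}-a_{P_{j-1}}-\sum_{J\in\Pa_{t-1},\,J\subseteq I_j}a_J .
$$
For the remaining values of $j$ the left side is zero and the right side is nonnegative, by (\ref{superadditive}). The sum over $j$ telescopes, and $a_{[n]}\le k$ gives (\ref{orders}).

Each $M_I$ is determined by at most four integers between $0$ and $n$. An intertwiner $W_\ell\to W_{\ell'}\otimes W_{\ell''}$ is found by solving a linear system of polynomial size for a lowest weight vector, applying the raising operator, and normalizing. The entries of $M_I$ are entries of these intertwiners or inner products of their composites.
\end{proof}

\subsection{The average number of factors}

For a block $\beta$ of a step, let $|\beta|$ be its order and let $m(\beta)$ be the number of its factors of order at least two. By (\ref{orders}) we have $m(\beta)\le s$. We show next that the average of $m(\beta)$ decreases geometrically with the level.

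\begin{lemma}\label{trace}
Let $p=k/n$. If $J\subseteq[n]$ has $j\ge1$ elements, then $\tr_\F(R_J-A_J)\le10\,p\sqrt j\,N$.
\end{lemma}

\begin{proof}
Choose a vector uniformly from a joint eigenbasis of $R_J$ and $A_J$ on $\F$, and let $r,a$ be its eigenvalues. The variable $r$ is hypergeometric, with mean $pj$ and variance at most $jp(1-p)$. Given $r$, the variable $a$ is distributed as on the function space of $J(j,r)$, or equivalently on that of $J(j,r')$, where $r'=\min(r,j-r)$. Put $w=r'-a\ge0$. Then
$$
r-a=w+(2r-j)^+ ,
$$
where $x^+=\max(x,0)$.

On $J(j,r')$ all the diagonal entries of $E_JE_J^T$ in the delta function basis equal $r'$. Taking the trace in (\ref{casimir}) gives
$$
\mathbb E\big[w(j-2r'+w+1)\mid r\big]=r'.
$$
Hence $\mathbb E[w\mid r]$ is at most $r'/(j-2r'+1)$ and at most $\sqrt{r'}$. We use the first bound if $r'\le j/4$ and the second otherwise. In both cases $\mathbb E[w\mid r]\le2r'/\sqrt j\le2r/\sqrt j$, so $\mathbb E\,w\le2p\sqrt j$.

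Since $p\le1/2$, we have $(2r-j)^+\le2|r-pj|$. If $p\ge1/4$, the mean of the right side is at most $\sqrt j\le4p\sqrt j$. If $p<1/4$, then $2r>j$ forces $r-pj>j/4$. In that case $(2r-j)^+\le8(r-pj)^2/j$, whose mean is at most $8p$. Adding the estimates proves the lemma.
\end{proof}

\begin{thm}\label{average}
For each step of level $t$ and each $0<\alpha\le1$,
$$
\sum_\beta|\beta|\,m(\beta)^\alpha\le\big(30\,s\,2^{-t/2}\big)^\alpha N .
$$
\end{thm}

\begin{proof}
On $\F$ we have $\sum_{J\in\Pa_{t-1}}R_J=k$. So the operator $\sum_{J\in\Pa_{t-1}}(R_J-A_J)$ acts on the block $\beta$ as the scalar $k-\sum_Ja_J$, which is at least $m(\beta)$ by (\ref{orders}). Since $2^{t-1}<n$, the partition $\Pa_{t-1}$ has at most $2n/2^{t-1}$ intervals. Lemma \ref{trace} gives
$$
\sum_\beta|\beta|\,m(\beta)\le10\,p\cdot\frac{2n}{2^{t-1}}\cdot2^{(t-1)/2}N\le30\,s\,2^{-t/2}N .
$$
As $\sum_\beta|\beta|=N$, the theorem follows from the concavity of $x^\alpha$.
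\end{proof}

\section{Kronecker products}
\label{Kronecker}

We shall use the following results on the Walsh-Hadamard transform.

\begin{thm}[quoted]\label{quoted}
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$, $L(H_m)=O_\varepsilon(m^{1/2+\varepsilon}2^m)$.
\item[(b)] Assuming Hypothesis F of \cite{Tomar}, $L(H_m)=\Omega(m^{1/2}2^m)$.
\item[(c)] For some $\theta<1-10^{-13}$, the matrix $H_m$ can be applied with $O(m^\theta2^m)$ operations, including the construction of all coefficients from rational numbers and $\sqrt{-1}$.
\end{enumerate}
\end{thm}

Parts (a) and (b) are the case $K=\C$, $A=H$ of \cite[Theorem E]{Tomar}, and part (a) is unconditional. Hypothesis F is the two-dimensional case of Theorem 1.2 of the OpenAI preprint \emph{Euclidean geometry in the asymptotic spectrum of tensors}. Tomar credits both bounds for $H_m$ to a companion of that preprint, reference [81] of \cite{Tomar}, and the proof of (b) draws on further results of the two preprints. We use the hypothesis only through (b), and only in Theorem \ref{lower}. Part (c) is proved in \cite[Section 2]{OpenAI} for the powers of a matrix that differs from $H$ by diagonal factors on both sides.

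\subsection{Depth}

A \emph{monomial} matrix is the product of a permutation matrix and an invertible diagonal matrix.

\begin{definition}
The \emph{depth} of an invertible matrix $M$ is the least $\tau$ for which
$$
M=D_0\Theta_1D_1\cdots\Theta_\tau D_\tau ,
$$
where each $D_j$ is monomial and each $\Theta_j$ is a direct sum of copies of $H$ and of $(1)$.
\end{definition}

Depth is subadditive under products, and the depth of a direct sum is at most the largest depth of a summand. We have
$$
H\diag(1,3)\,H\diag(2,1)\,H=\begin{pmatrix}6&10\\0&-8\end{pmatrix},
$$
and every invertible triangular $2\times2$ matrix that is not diagonal differs from this one by monomial factors. Hence every invertible $2\times2$ matrix has depth at most $6$. By Gaussian elimination, depth is bounded on $GL_q(\C)$ for each fixed $q$.

The next lemma is a form of the synchronization argument of \cite{OpenAI}.

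\begin{lemma}\label{sync}
Let $\gamma\ge1$, $\alpha>0$, and suppose that $H_j$ can be applied with $\gamma j^\alpha2^j$ operations for $1\le j\le m$. Let $M_1,\dots,M_m$ be matrices of order at least two, given with factorizations of depth at most $\tau$, where $\tau\ge1$. Then $M_1\otimes\dots\otimes M_m$ can be applied with $7\gamma\tau m^\alpha d$ operations, where $d$ is its order.
\end{lemma}

\begin{proof}
Pad the factorizations with identity matrices to length $\tau$, and take Kronecker products position by position. A Kronecker product of matrices of type $\Theta$ is, after reordering, a direct sum of matrices $H_j$ with $0\le j\le m$. It costs at most $\gamma m^\alpha d$. A Kronecker product of monomial matrices is monomial. Its nonzero entries can be formed with at most $2d$ multiplications, because each factor at least doubles the order, and it is applied with $d$ more. The total is at most $\gamma\tau m^\alpha d+3(\tau+1)d$.
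\end{proof}

\subsection{Many copies of one matrix}

The factors in Theorem \ref{structure} have unbounded order, so we need factorizations of small depth for them. Such factorizations exist once a factor acts on sufficiently many vectors at the same time.

We use a theorem of Lotti and Romani \cite{LR}: for every $\eta>0$ there is an integer $c\geq1$ such that, for all large $b$, the product of a $b\times b$ matrix and a $b\times b^c$ matrix has a bilinear algorithm with at most $b^{c+1+\eta}$ multiplications. We run this algorithm without extra coordinates, by an accumulation procedure similar to that of Dumas and Grenet \cite{DG}.

\begin{lemma}\label{copies}
For every $\eta>0$ there is an integer $c\ge1$ with the following property. If $M$ is invertible of order $d\ge2$ and $\nu\ge d^c$, then
$$
\dep(M\otimes I_\nu)=O_\eta(d^\eta).
$$
A factorization of this depth can be constructed from $M$ with $(d\nu)^{O_\eta(1)}$ operations.
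\end{lemma}

\begin{proof}
Apply the theorem of Lotti and Romani with $\eta/4$. Fix $c$, and fix $b$ large enough for that theorem and such that $b^{\eta/4}\ge8$. Put $q=b^{c+1}$. Divide the multiplications of the bilinear algorithm into at most $2b^{\eta/4}$ groups of $q$, adding zero terms if necessary. For a $b\times b$ matrix $B$, this writes the map $X\mapsto BX$ on $b\times b^c$ matrices as a sum of terms
$$
Z\,D(B)\,\Psi .
$$
Here $Z$ and $\Psi$ are fixed $q\times q$ matrices, and $D(B)$ is diagonal and linear in $B$. Every square matrix is a sum of two invertible ones. We may therefore take all $Z$ and $\Psi$ invertible, with at most $8b^{\eta/4}\le b^{\eta/2}$ terms.

Now take the $\lambda$-th tensor power of this identity, for $\lambda\geq0$. For $B$ of order $b^\lambda$, the map $X\mapsto BX$ on $b^\lambda\times b^{c\lambda}$ matrices becomes a sum of at most $b^{\lambda\eta/2}$ terms $ZD\Psi$. In each term $D$ is diagonal, and $Z,\Psi$ are Kronecker products of $\lambda$ elements of $GL_q(\C)$. The matrices $Z^{\pm1},\Psi^{\pm1}$ have depth $O(\lambda)$, and
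$$
\begin{pmatrix}I&0\\ZD\Psi&I\end{pmatrix}
=\begin{pmatrix}\Psi^{-1}&0\\0&Z\end{pmatrix}
\begin{pmatrix}I&0\\D&I\end{pmatrix}
\begin{pmatrix}\Psi&0\\0&Z^{-1}\end{pmatrix}.
$$
The middle factor has depth at most $6$. Multiplying these matrices over all the terms, we find that the shear
\begin{equation}\label{shear}
(X,Y)\longmapsto(X,\,Y+BX)
\end{equation}
has depth $O((\lambda+1)b^{\lambda\eta/2})=O(b^{\lambda\eta})$.

The same bound holds when $X$ and $Y$ have any number $\nu\ge b^{c\lambda}$ of columns. First treat as many disjoint groups of $b^{c\lambda}$ columns as possible, in parallel. Then restrict to the last $b^{c\lambda}$ columns, and let $\Pi$ be the diagonal projection onto those not yet treated. We have $BX\Pi=\frac12BX+\frac12BX(2\Pi-I)$, and $2\Pi-I$ is monomial. So two more shears finish the work.

Next let $B$ have size $d_2\times d_1$, with $|d_1-d_2|\le1$ and $d_1,d_2\le d$. Choose $\lambda$ with $b^\lambda\le\min(d_1,d_2)<b^{\lambda+1}$. Then $B$ is a sum of at most $b^2$ matrices, each supported on a square submatrix of order $b^\lambda$. Since $\nu\ge d^c\ge b^{c\lambda}$, the shear (\ref{shear}) on $\nu$ columns has depth $O(d_1^\eta)$.

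Finally, $M$ is a product of monomial matrices and two unitriangular matrices, and an upper triangular matrix becomes lower triangular when the indices are reversed. Cut a lower unitriangular matrix into nearly equal parts and write
$$
\begin{pmatrix}T_1&0\\B&T_2\end{pmatrix}
=\begin{pmatrix}I&0\\BT_1^{-1}&I\end{pmatrix}\begin{pmatrix}T_1&0\\0&T_2\end{pmatrix}.
$$
The blocks $T_1,T_2$ are treated recursively and in parallel. The depths of the successive shears have a geometric sum, which is $O(d^\eta)$. All the constructions are linear algebra on matrices of size polynomial in $d\nu$.
\end{proof}

\section{Efficient computation of the Fourier transform}
\label{Efficient}

\begin{thm}\label{transfer}
Let $0<\alpha\le1$ and $\gamma\ge1$. Suppose that $H_m$ can be applied with at most $\gamma m^\alpha2^m$ operations for $1\le m\le s$. Then $\Phi_{n,k}$ and its inverse can be applied with $O_\alpha(\gamma s^\alpha N)$ operations. This count includes the construction of every coefficient other than those inside the given algorithms for $H_m$.
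\end{thm}

\begin{proof}
Put $\eta=\alpha/4$ and let $c$ be as in Lemma \ref{copies}. The factors $M$ in Theorem \ref{structure} have order $d\le n$. We construct all of them, and then a factorization of $M\otimes I_\nu$ for each of them and each $\nu$ with $d^c\le\nu\le n^c$. This takes $n^{O_\alpha(1)}$ operations.

Consider a step of level $t$. Its factors of order one are signs. A block with $m(\beta)=0$ is a single sign, which we do not apply but record with the address of the entry. Recorded signs are applied when the entry next lies in a block with $m(\beta)\ge1$, or at the end. They cost at most $|\beta|$ operations for each such block, and $N$ at the end.

Let $\beta$ be a block with $m=m(\beta)\ge1$. Up to sign it is $M_1\otimes\dots\otimes M_m$, where we number the factors so that their orders satisfy
$$
2^t\ge d_1\ge\dots\ge d_m\ge2 .
$$
The factors act on different tensor positions, so they can be applied in any order.

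\emph{The factors with $i>c$.} We apply these in $c+1$ rounds, one for each residue of $i$ modulo $c+1$. Within a round the groups of positions $\{i-c,\dots,i\}$ are disjoint. On such a group we must apply $I_\nu\otimes M_i$, where $\nu=d_{i-c}\cdots d_{i-1}\ge d_i^c$. By Lemma \ref{copies}, this matrix has depth $O(2^{\eta t})$. A round is thus a Kronecker product of at most $m\le s$ matrices of depth $O(2^{\eta t})$, with identity matrices in the unused positions. By Lemma \ref{sync}, all the rounds together cost $O(\gamma2^{\eta t}m^\alpha|\beta|)$.

\emph{The factors with $i\le c$.} Fix $i$, and treat together all the blocks of the step with $m(\beta)\ge i$. Applying the $i$-th factor of a block means multiplying $|\beta|/d_i$ vectors by $M_i$. Sort all these vectors, from all the blocks, according to the matrix $M$ that multiplies them. If $M$ has order $d$, process its vectors in batches of $d^c$. By Lemmas \ref{copies} and \ref{sync}, a batch costs $O(\gamma2^{\eta t})$ per entry. Fewer than $d^c$ vectors are left over, and we multiply them by $M$ directly. There are $O(n^4)$ matrices $M$, so the leftover vectors cost $n^{O_\alpha(1)}$ in all.

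Apart from this polynomial term, Theorem \ref{average} bounds the cost of the step by a constant times
$$
\gamma\,2^{\eta t}\sum_\beta|\beta|\,m(\beta)^\alpha\le30\,\gamma\,2^{-\alpha t/4}s^\alpha N .
$$
The sum over $t$ converges. So the whole sequence (\ref{route}) costs $O_\alpha(\gamma s^\alpha N+n^\kappa)$, for an integer $\kappa$ that depends only on $\alpha$.

If $s\ge\kappa$, then $N\ge\binom n\kappa\ge(n/\kappa)^\kappa$, and the second term is absorbed by the first. If $s<\kappa$, we use Proposition \ref{rotations} instead, at cost $O_\alpha(N)$. For the inverse transform we reverse the steps and transpose their factors.
\end{proof}

Combining this with parts (a) and (c) of Theorem \ref{quoted} gives our main result.

\begin{thm}\label{main}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $1\le k\le n-1$, the Fourier transform on $J(n,k)$ and its inverse can be computed with at most
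$$
C_\varepsilon\,\min(k,n-k)^{1/2+\varepsilon}\binom nk
$$
operations. This includes the construction of all coefficients except those of the Walsh-Hadamard circuits. If those must be constructed as well, $O(s^\theta N)$ operations suffice, with $\theta<1-10^{-13}$.
\end{thm}

\section{A converse reduction and the lower bound}
\label{Converse}

Write $\Phi=\Phi_{n,k}$. No Gelfand-Tsetlin vector is a multiple of a delta function, because a delta function generates the reducible module $\F$. So the outputs of a circuit for $\Phi$ are $N$ distinct gates. It follows that $L(\Phi)\ge N$, and that rescaling the basis vectors does not change $L(\Phi)$. Reversing the wires of a circuit transposes its matrix \cite[Chapter 13]{BCS}, which gives
\begin{equation}\label{transpose}
L(\Phi^T)\le2L(\Phi)+N\le3L(\Phi).
\end{equation}

The idea of the reduction is that permuting the ground set costs nothing in the delta function basis, while in the Gelfand-Tsetlin basis a product of disjoint transpositions acts by Kronecker products. We convert these to powers of $H$ by placing a diagonal matrix between two copies of them. A similar device is used for disjointness matrices in \cite{Tomar}.

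\begin{prop}\label{directsum}
Let $n\ge6$. If $1\le j\le\lceil s/16\rceil$ and $2^j\nu\le N/16$, then
$$
L(H_j\otimes I_\nu)\le11\,L(\Phi).
$$
\end{prop}

\begin{proof}
Let $\sigma$ be the product of the transpositions $(2i-1\ \ 2i)$, $1\le i\le n/2$, and let $S$ be its matrix in the Gelfand-Tsetlin basis. Since $S$ is the conjugate of a permutation matrix by $\Phi$, (\ref{transpose}) gives $L(S)\le4L(\Phi)$.

Choose the signs of the basis vectors $v_T$ as in Young's orthogonal form \cite{VO}. The transposition $(2i-1\ \ 2i)$ fixes $v_T$ if $2i-1$ and $2i$ lie in the same row of the tableau $T$, and negates it if they lie in the same column. In the remaining case we say that $i$ is \emph{free} in $T$. Exchanging the two entries then gives a standard tableau $T'$, and the transposition acts on $v_T,v_{T'}$ by
$$
G=\begin{pmatrix}\rho&\rho'\\\rho'&-\rho\end{pmatrix},\qquad\rho'=\sqrt{1-\rho^2},\qquad0<|\rho|\le\tfrac12 ,
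$$
where $1/\rho$ is the difference of the contents of the two boxes.

Group the tableaux according to their shape and their labels $a_{[2]},a_{[4]},\dots$. All tableaux in a class have the same free indices, and the exchanges at different free indices are independent. Thus $S$ is a direct sum of blocks $\pm G_1\otimes\dots\otimes G_m$, where $m$ is the number of free indices. Each free index uses a box of the second row, so $m\le s$.

\emph{Many blocks have many factors.} Fix $i$ with $2\le i\le n/2$. The eigenspace of $(2i-1\ \ 2i)$ on $\F$ for the eigenvalue $-1$ has dimension $\binom{n-2}{k-1}$. This is the number of pairs $\{T,T'\}$ plus the number of tableaux with $2i-1$ and $2i$ in one column. In a tableau of the second kind, the entries up to $2i-2$ have shape $(i-1,i-1)$ and the entries up to $2i$ have shape $(i,i)$. There are $\frac1i\binom{2i-2}{i-1}$ such fillings, and the representation $S^{(i,i)}$ of $S_{2i}$ has multiplicity $\binom{n-2i}{k-i}$ in $\F$. So the number of tableaux of the second kind is
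$$
\frac1i\binom{2i-2}{i-1}\binom{n-2i}{k-i}\le\frac12\binom{n-2}{k-1}.
$$
Therefore $i$ is free in at least $\binom{n-2}{k-1}\ge sN/(2n)$ tableaux. There are at least $n/4$ values of $i$, so the average of $m$ over all tableaux is at least $s/8$. Since $m\le s$, at least $N/16$ tableaux have $m\ge s/16$, and hence $m\ge j$.

\emph{Conversion to $H$.} The matrix
$$
G\diag(1,z)\,G=\begin{pmatrix}\rho^2+z\rho'^2&\rho\rho'(1-z)\\\rho\rho'(1-z)&\rho'^2+z\rho^2\end{pmatrix}
$$
has determinant $z$, and it is the identity when $z=1$. Now let $z\in\C$ be a root of $z+2\rho^2\rho'^2(1-z)^2=0$. Then $z\ne0$, the off-diagonal entries have product $-z/2$, and the diagonal entries have product $z/2$. For this $z$ the matrix becomes $H$ after scaling its rows and columns.

In each block with $m\ge j$, make the second choice of $z$ in $j$ factors and take $z=1$ in the others. We obtain diagonal matrices $D,D',D''$ such that $D'SDSD''$ contains at least $N/(16\cdot2^j)\ge\nu$ copies of $H_j$ as direct summands. This matrix costs at most $8L(\Phi)+3N\le11L(\Phi)$. Setting the unused inputs to zero proves the proposition.
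\end{proof}

\begin{thm}\label{converse}
If $\mu\ge1$ and $2^{\mu+4}\le N$, then $L(H_\mu)\le11\lceil16\mu/s\rceil\,L(\Phi_{n,k})$.
\end{thm}

\begin{proof}
We have $N\ge32$, so $n\ge6$. Divide the $\mu$ tensor positions into at most $\lceil16\mu/s\rceil$ groups, each of size at most $\lceil s/16\rceil$. Applying $H$ in the positions of a group of size $j$ is, up to reordering, the map $H_j\otimes I_{2^{\mu-j}}$. Proposition \ref{directsum} applies to each of these maps.
\end{proof}

\begin{thm}\label{equivalence}
For each $0<\alpha\le1$ the following statements are equivalent.
\begin{enumerate}
\item[(i)] $L(H_m)=O(m^\alpha2^m)$.
\item[(ii)] $L(\Phi_{n,k})=O(s^\alpha N)$, uniformly for $1\le k\le n-1$.
\item[(iii)] $L(\Phi_{2k,k})=O\big(k^\alpha\binom{2k}k\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{transfer} shows that (i) implies (ii), and (iii) is a special case of (ii). Assume (iii). Given $\mu\ge1$, take the least $k$ with $\binom{2k}k\ge2^{\mu+4}$. Consecutive central binomial coefficients have ratio at most $4$, so $\binom{2k}k\le2^{\mu+6}$. From $2^k\le\binom{2k}k\le4^k$ we get $\mu/2\le k\le\mu+4$. Theorem \ref{converse} now gives $L(H_\mu)=O(\mu^\alpha2^\mu)$.
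\end{proof}

\begin{thm}\label{lower}
Assume Hypothesis F of \cite{Tomar}. There is a constant $c_0>0$ such that, for all $1\le k\le n-1$,
$$
L(\Phi_{n,k})\ge c_0\,N\sqrt{\frac{s}{\log(en/s)}} .
$$
In particular, $L(\Phi_{n,k})=s^{1/2+o(1)}N$ when $s\to\infty$ and $\log(en/s)=s^{o(1)}$.
\end{thm}

\begin{proof}
We have $2^s\le N\le(en/s)^s$. If $N<2^{10}$, then $s<10$ and the bound follows from $L(\Phi)\ge N$. Otherwise put $\mu=\lfloor\log_2N\rfloor-4$. Then $2^\mu\ge N/32$ and $s/2\le\mu\le s\log_2(en/s)$, so $\lceil16\mu/s\rceil\le18\mu/s$. Theorems \ref{converse} and \ref{quoted}(b) give
$$
L(\Phi)\ge\frac{s}{198\,\mu}\,L(H_\mu)=\Omega\Big(\frac{sN}{\sqrt\mu}\Big),
$$
which is the stated bound. The last assertion follows from this and Theorem \ref{main}.
\end{proof}

We have not been able to remove the logarithm from Theorem \ref{lower}. By Proposition \ref{directsum}, it would be enough to prove the direct sum estimate $L(H_j\otimes I_\nu)=\Omega(\nu j^{1/2}2^j)$ uniformly in $\nu$.

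\section{Application to isotypic components}
\label{Applications}

Write $f\in\F$ as $f_0+\dots+f_s$, where $f_a$ lies in the component of type $(n-a,a)$.

\begin{thm}\label{isotypic}
Let $\varepsilon>0$, and suppose that the values of $f$ are given.
\begin{enumerate}
\item[(a)] For any given $z_0,\dots,z_s\in\C$, the values of $\sum_az_af_a$ can be computed with $O_\varepsilon(s^{1/2+\varepsilon}N)$ operations. This covers the projection onto any sum of components.
\item[(b)] All the weights $\|f_0\|^2,\dots,\|f_s\|^2$ can be computed with $O_\varepsilon(s^{1/2+\varepsilon}N)$ operations.
\item[(c)] All the components $f_0,\dots,f_s$ can be computed with $O_\varepsilon(s^{3/2+\varepsilon}N)$ operations.
\end{enumerate}
\end{thm}

\begin{proof}
Compute $\Phi f$ by Theorem \ref{main}. The coordinates of $f_a$ are those indexed by the tableaux of shape $(n-a,a)$. For (a), multiply them by $z_a$ and apply the inverse transform. For (b), add their squared absolute values, which takes $O(N)$ further operations for all $a$ together. For (c), use (a) once for each $a$.
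\end{proof}

For a single projection and for the weights, the earlier bounds were $O(nN)$ in \cite{IN} and $O(k^2N)$ in \cite{MOR}. For all the components the bound of \cite{MOR} is $O(k^2N)$. Theorem \ref{isotypic} improves each of these whenever $s\to\infty$.

\end{document}
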